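\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Kakeya's Problem for Derivatives of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kakeya's problem asks for the least radius $\varphi_s(n,k)$ such that $p^{(s)}$ has at least $k-s$ zeros in $|z|\le\varphi_s(n,k)$ whenever a polynomial $p$ of degree $n$ has at least $k$ zeros in the closed unit disk. We determine $\varphi_s(n,k)-1$ up to an absolute constant factor for all $1\le s<k\le n$. It is of order $(n-k)/k$, whatever the value of $s$. For convex sets, we obtain a quantitative Gauss--Lucas theorem in which one neighborhood serves for derivatives of all orders.
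\end{abstract}
\maketitle

\section{Introduction and main results}

If a real polynomial has $k$ zeros in an interval, then Rolle's theorem places $k-s$ zeros of its $s$-th derivative in the same interval. The other zeros play no part, and the interval does not grow with $s$. In the complex plane, the Gauss--Lucas theorem gives a similar conclusion for a disk, provided that the disk contains all the zeros. When some zeros lie outside, they can pull zeros of the derivatives out of the disk. Kakeya~\cite{Kakeya} asked in 1917 how much the disk must then be enlarged.

We count zeros with multiplicity. For integers $1\le s<k\le n$, let $\varphi_s(n,k)$ be the least $R$ with the following property: if $p\in\C[z]$ has degree $n$ and at least $k$ zeros in $|z|\le1$, then $p^{(s)}$ has at least $k-s$ zeros in $|z|\le R$. The Gauss--Lucas theorem and the example $(z-1)^n$ give $\varphi_s(n,n)=1$. Throughout, we write
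\[
 N=n-k+1\quad\text{and}\quad m=k-s.
\]

Most earlier work concerns the two extreme values of $s$. For $s=1$, Kakeya found $\varphi_1(n,2)=\csc(\pi/n)$. Marden~\cite{Marden1939} and Biernacki~\cite{Biernacki} proved, respectively,
\[
 \varphi_1(n,k)\le\csc\frac{\pi}{2N}\quad\text{and}\quad
 \varphi_1(n,k)\le\prod_{j=1}^{n-k}\frac{n+j}{n-j};
\]
see also~\cite[\S\S25--26]{Marden1966}. Richards~\cite{Richards} conjectured that $p'$ has $k-1$ zeros in a prescribed neighborhood of a bounded convex set as soon as that set contains $k$ zeros of $p$ and $k/n$ is close enough to $1$. Richards and Steinerberger~\cite{RS} proved this up to a logarithmic factor, and Totik~\cite{Totik} removed the logarithm.

The case $s=k-1$ is used in root-finding algorithms. It was studied by Coppersmith and Neff~\cite{CN}, whose radius is $O(n^{1/3})$ when $k$ is proportional to $n$. Recently Baki\'c~\cite{Bakic} proved $\varphi_{k-1}(n,k)\le2N/\log2$ and noted that the general problem is unsolved. Estimates for arbitrary $s$ were obtained by Pawlowski~\cite{Pawlowski}. One can also apply a bound for the first derivative $s$ times, but this multiplies $s$ radii together. To our knowledge, it was not known whether $\varphi_s(n,k)$ stays bounded, uniformly in $s$, when $k/n$ is bounded below. Our first main result gives the order of magnitude for all values of the three parameters.

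\begin{mainthm}\label{thm:main}
For all integers $1\le s<k\le n$,
\[
 1+\frac1{600}\cdot\frac{n-k}{k}\le\varphi_s(n,k)\le1+4e\cdot\frac{n-k+1}{k}.
\]
In particular, if $n>k$, then $\varphi_s(n,k)-1$ lies between $1/600$ and $22$ times $(n-k)/k$.
\end{mainthm}

\begin{remark}
We do not determine the exact value of $\varphi_s(n,k)$, and the constants have not been optimized. The constant $4e$ cannot be replaced by any number smaller than $2$ (Remark~\ref{rem:two}).
\end{remark}

For $s=k-1$, the following corollary replaces the factor $n^{1/3}$ mentioned above by a constant.

\begin{corollary}
Let $\delta>0$. If $p$ has degree $n$ and at least $k\ge\delta n$ zeros in $|z|\le1$, then, for every $1\le s<k$, the disk $|z|\le1+4e/\delta$ contains at least $k-s$ zeros of $p^{(s)}$.
\end{corollary}

Our second main result extends the theorem of Totik to derivatives of every order, with a neighborhood that does not depend on the order.

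\begin{mainthm}\label{thm:convex}
Let $K\subset\C$ be a compact convex set of diameter $d$, and let $p$ have degree $n$ and at least $k$ zeros in $K$, where $k>n/2$. Then, for every $1\le s<k$, at least $k-s$ zeros of $p^{(s)}$ lie within distance
\[
 17\,d\,\sqrt{(n-k)/k}
\]
of $K$.
\end{mainthm}

For a segment and $s=k/2$, this distance is optimal up to the constant (Remark~\ref{rem:segment}).

Our reduction is related to the weighted integral identity that Ismoilov, Li, Rakhimov, and Tan~\cite{ILRT} used to prove Sendov's conjectures on higher derivatives. It extends an identity from Tao's account~\cite{Tao} of the proof of Sendov's conjecture. In our notation, they write $((z-a)^{k-1}g)'=(z-a)^{k-2}G$ and recover
\begin{equation}\label{eq:source}
 g(b)=\int_0^1t^{k-2}G(a+(b-a)t)\,dt.
\end{equation}
Thus a multiple zero becomes a weight, and the remaining critical points enter through a product under the integral. If $b$ is a further zero, the integral vanishes. We allow $k$ arbitrary zeros and any order of differentiation. The weight then becomes the distribution of a random compression of a diagonal matrix (Lemma~\ref{lem:identity}), and the upper bounds reduce to showing that an integral over the unitary group is not zero.

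For a $k\times k$ matrix $A$, let $A_{11},A_{12},A_{21},A_{22}$ be its blocks with respect to $\C^k=\C^m\oplus\C^{k-m}$. We write $\|\cdot\|$ for the operator norm and $du$ for the Haar probability measure on $U(k)$.

\begin{theorem}\label{thm:nonzero}
Let $1\le m<k$ and $N\ge1$. If the $k\times k$ matrices $W_1,\ldots,W_N$ satisfy
\[
 \|W_i-I\|<\Bigl(1+\frac{4eN}{k}\Bigr)^{-1}\qquad(1\le i\le N),
\]
then
\[
 \int_{U(k)}\prod_{i=1}^N\det\,(u^{-1}W_iu)_{11}\,du\ne0.
\]
\end{theorem}

The argument of the integrand can vary by an amount of order $Nm$, so the values need not lie in a half-plane. We therefore apply the heat flow on $U(k)$, which preserves the integral, and follow the gradient of the argument. This gradient satisfies a nonlinear equation with a complex drift. We control it on a shrinking complex neighborhood of $U(k)$, where positive curvature makes it decay at a rate proportional to $k$ and independent of $m$. Eventually the argument is almost constant, and so the integral cannot vanish.

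The decay is a complex form of the Bakry--\'Emery gradient estimate~\cite{BE}. Proving that a complex partition function is nonzero by controlling arguments is a theme of Barvinok's work~\cite{Barvinok}. For related nonvanishing results on the Harish-Chandra--Itzykson--Zuber integral, obtained by other methods, see Novak~\cite{Novak}.

The lower bound comes from examples in which, as in~\eqref{eq:source}, $k-1$ zeros coincide. It reduces to the following statement.

\begin{theorem}\label{thm:beta}
Let $1\le s<k<n$. Let $T$ be a random variable on $[0,1]$ with density proportional to $t^{m-1}(1-t)^{s-1}$. Then the polynomial $f(\zeta)=\E[(\zeta-T)^N]$ has a zero $\zeta$ with
\[
 |\zeta|+|\zeta-1|\ge1+\frac{n-k}{600k}.
\]
\end{theorem}

Section~\ref{sec:reduction} deduces the main results from Theorems~\ref{thm:nonzero} and~\ref{thm:beta}. These two theorems are proved in Sections~\ref{sec:heat} and~\ref{sec:beta}.

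\section{Reduction to two theorems}\label{sec:reduction}

\subsection{The integral identity}

Put $V(z)=\prod_{i<j}(z_j-z_i)$. We use one classical fact about random matrices~\cite{Baryshnikov}. Let $z_1<\cdots<z_k$ be real and let $u\in U(k)$ be Haar distributed. Then the ordered eigenvalues $t_1,\ldots,t_{k-1}$ of the upper left $(k-1)\times(k-1)$ corner of $u^{-1}\diag(z_1,\ldots,z_k)u$ have density
\begin{equation}\label{eq:corner}
 (k-1)!\,V(t)/V(z)\quad\text{on}\quad[z_1,z_2]\times\cdots\times[z_{k-1},z_k].
\end{equation}
The iteration of~\eqref{eq:corner} used below is also standard; compare~\cite{Olshanski}.

\begin{lemma}\label{lem:identity}
Let $p$ have degree $n$. Let $z_1,\ldots,z_k$ be zeros of $p$ and $\zeta_1,\ldots,\zeta_N$ zeros of $p^{(s)}$, each listed at most as often as its multiplicity. Put $Z=\diag(z_1,\ldots,z_k)$. Then
\begin{equation}\label{eq:identity}
 \int_{U(k)}\prod_{i=1}^N\det\,\bigl(u^{-1}(\zeta_iI-Z)u\bigr)_{11}\,du=0.
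\end{equation}
\end{lemma}

\begin{proof}
For polynomials $f_1,\ldots,f_k$, set
\[
 D(f_1,\ldots,f_k;z)=\frac{\det[f_i(z_j)]}{V(z)}=\det\bigl[f_i[z_1,\ldots,z_j]\bigr],
\]
where the last entries are divided differences. This is a polynomial in $z_1,\ldots,z_k$.

Suppose first that the $z_j$ are arbitrary real numbers with $z_1<\cdots<z_k$, and that $f_1$ is a nonzero constant. Subtract consecutive columns of $[f_i(z_j)]$ and write each difference as an integral. By~\eqref{eq:corner},
\begin{equation}\label{eq:step}
 D(f_1,\ldots,f_k;z)=\frac{f_1}{(k-1)!}\,\E\bigl[D(f_2',\ldots,f_k';t)\bigr].
\end{equation}
The distribution of the corner is invariant under conjugation by $U(k-1)$, and its eigenvalues are almost surely distinct. Hence, conditionally on $t$, we may apply~\eqref{eq:step} again as long as the first function in the list is a nonzero constant.

Let $B(w)=\prod_{i=1}^N(\zeta_i-w)$. Take $f_i(w)=w^{i-1}$ for $1\le i\le s$, and choose $f_{s+i}$ with $f_{s+i}^{(s)}(w)=w^{i-1}B(w)$ for $1\le i\le m$. Then~\eqref{eq:step} can be applied $s$ times. Since
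\[
 D(B,wB,\ldots,w^{m-1}B;t)=B(t_1)\cdots B(t_m),
\]
we obtain a constant $c\ne0$, independent of $z$, such that
\begin{equation}\label{eq:D}
 D(f_1,\ldots,f_k;z)=c\int_{U(k)}\det B\bigl((u^{-1}Zu)_{11}\bigr)\,du.
\end{equation}
Both sides are polynomials in $z_1,\ldots,z_k$. Thus~\eqref{eq:D} holds for all complex $z_j$, distinct or not.

Now take the $z_j$ from the statement. The quotient $p^{(s)}/B$ has degree $n-s-N=m-1$, so $p$ is a nontrivial linear combination of $f_1,\ldots,f_k$. All the divided differences $p[z_1,\ldots,z_j]$ vanish. Therefore the left side of~\eqref{eq:D} is zero, which is~\eqref{eq:identity}.
\end{proof}

For $s=1$ and $Z=\diag(a,\ldots,a,b)$, the integral in~\eqref{eq:identity} is a multiple of the one in~\eqref{eq:source}. For $s=1$ and general $Z$, the lemma is a form of an identity of Marden~\cite{Marden1939}, and for $s=k-1$ it follows from the Hermite--Genocchi formula.

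Put $\varrho=1+4eN/k$. Given $z_1,\ldots,z_k$, call a point $\zeta$ \emph{distant} if some disk $|z-o|\le r$ contains all the $z_j$ and satisfies $|\zeta-o|>\varrho r$. The disk may depend on $\zeta$.

\begin{lemma}\label{lem:distant}
Assume Theorem~\ref{thm:nonzero}. If $p$ has degree $n$ and $z_1,\ldots,z_k$ are $k$ of its zeros, then at least $k-s$ zeros of $p^{(s)}$ are not distant.
\end{lemma}

\begin{proof}
The polynomial $p^{(s)}$ has $n-s$ zeros. If the claim fails, then $N$ of them, say $\zeta_1,\ldots,\zeta_N$, are distant. Let $o_i$ be the center of a disk corresponding to $\zeta_i$, and put
\[
 W_i=\frac{\zeta_iI-Z}{\zeta_i-o_i}=I-\frac{Z-o_iI}{\zeta_i-o_i}.
\]
Then $\|W_i-I\|<1/\varrho$, so Theorem~\ref{thm:nonzero} contradicts~\eqref{eq:identity}.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:main}}\label{sec:redmain}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:nonzero} and~\ref{thm:beta}]
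If all the $z_j$ lie in the closed unit disk, then every $\zeta$ with $|\zeta|>\varrho$ is distant. Lemma~\ref{lem:distant} gives the upper bound.

For the lower bound, we may assume $n>k$. Let $\zeta\notin[0,1]$ be a zero of the polynomial $f$ of Theorem~\ref{thm:beta}, and define
\begin{equation}\label{eq:example}
 p(z)=\frac1{(s-1)!}\int_0^z(z-t)^{s-1}t^{m-1}(\zeta-t)^N\,dt.
\end{equation}
Then $p$ has degree $n$ and a zero of order $k-1$ at $0$. Moreover, $p(1)$ is a multiple of $f(\zeta)$, so $p(1)=0$. Finally,
\[
 p^{(s)}(z)=z^{m-1}(\zeta-z)^N.
\]

Put $a=|\zeta|$ and $b=|\zeta-1|$. Let $2\vartheta\in[0,\pi)$ be the angle at $\zeta$ between the rays to $0$ and to $1$. Choose $o$ on the bisector of this angle with $|o-\zeta|=(a+b)/(2\cos\vartheta)$. The law of cosines gives $1=(a+b)^2-4ab\cos^2\vartheta$ and
\[
 |o|^2=|o-1|^2=|o-\zeta|^2-ab=\frac1{4\cos^2\vartheta}.
\]
Thus the disk with center $o$ and radius $r=1/(2\cos\vartheta)$ contains $k$ zeros of $p$, while $|\zeta-o|=(a+b)r$. Any concentric disk of radius less than $(a+b)r$ contains at most $m-1$ zeros of $p^{(s)}$. After an affine change of variable, this shows that
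\begin{equation}\label{eq:lower}
 \varphi_s(n,k)\ge|\zeta|+|\zeta-1|.
\end{equation}
The zero supplied by Theorem~\ref{thm:beta} lies outside $[0,1]$, and the lower bound follows. The last assertion holds because $N\le2(n-k)$ for $n>k$ and $8e<22$.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:convex}}

\begin{proof}[Proof of Theorem~\ref{thm:convex} from Theorem~\ref{thm:nonzero}]
The case $n=k$ is the Gauss--Lucas theorem, and the case $d=0$ is immediate. Assume $n>k$ and $d>0$, and choose $k$ zeros of $p$ in $K$.

Let $\zeta$ be at distance $\delta>d\sqrt{\varrho^2-1}$ from $K$. After a rigid motion, the point of $K$ nearest to $\zeta$ is $0$, and $\zeta=\delta$. Every $z\in K$ then satisfies $\Rea z\le0$ and $|z|\le d$. Hence $K$ lies in the disk with center $o=-d^2/\delta$ and radius $r=\sqrt{o^2+d^2}$. Since
\[
 \frac{|\zeta-o|}{r}=\frac{\sqrt{d^2+\delta^2}}{d}>\varrho,
\]
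the point $\zeta$ is distant. By Lemma~\ref{lem:distant}, at least $k-s$ zeros of $p^{(s)}$ lie within distance $d\sqrt{\varrho^2-1}$ of $K$. We have $N\le k$ and $N\le2(n-k)$, so
\[
 \varrho^2-1\le(8e+16e^2)\frac Nk\le280\,\frac{n-k}{k}<17^2\,\frac{n-k}{k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:nonzero}}\label{sec:heat}

\subsection{The heat flow}

For a $k\times k$ matrix $X$ and a smooth function $F$ on an open subset of $GL_k(\C)$, put
\[
 R_XF(g)=\frac{d}{d\sigma}F(ge^{\sigma X})\Big|_{\sigma=0}\qquad(\sigma\text{ real}).
\]
Then $R_XR_Y-R_YR_X=R_{[X,Y]}$. If $F$ is holomorphic, then $R_XF$ is holomorphic and depends complex-linearly on $X$.

Give the space $\mathfrak u(k)$ of skew-Hermitian matrices the inner product $\frac12\Rea\tr(X^*Y)$. Let $\mathfrak k=\mathfrak u(m)\oplus\mathfrak u(k-m)$ be the block diagonal part, with an orthonormal basis $(Y_j)$. The orthogonal complement of $\mathfrak k$ consists of the matrices
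\[
 X_B=\begin{pmatrix}0&-B^*\\B&0\end{pmatrix},\qquad B\in\C^{(k-m)\times m}.
\]
Let $(B_\nu)$ be a real orthonormal basis of $\C^{(k-m)\times m}$ for the inner product $\Rea\tr(B^*B')$. Write $X_\nu=X_{B_\nu}$ and $R_\nu=R_{X_\nu}$, and set
\[
 \Delta=\sum_\nu R_\nu^2\quad\text{and}\quad\mathcal C=\Delta+\sum_jR_{Y_j}^2.
\]
The operator $\mathcal C$ is the Casimir operator, so it commutes with $R_X$ for every $X\in\mathfrak u(k)$.

We have $[X_B,X_{B'}]\in\mathfrak k$ and $[\diag(Y',Y''),X_B]=X_{Y''B-BY'}$. The squares of an orthonormal basis of $\mathfrak u(d)$ add up to $-2dI$. Choosing $(Y_j)$ adapted to the two blocks, we obtain
\begin{equation}\label{eq:ricci}
 \sum_j[Y_j,[Y_j,X_B]]=-\bigl(2m+2(k-m)\bigr)X_B=-2kX_B.
\end{equation}
This identity is the reason why our estimates do not depend on $m$.

Call $F$ \emph{admissible} if it is a polynomial in the entries of $g$ and $g^{-1}$ and $R_YF=0$ for all $Y\in\mathfrak k$. Admissible functions of bounded degree form a finite-dimensional space. On this space $\Delta=\mathcal C$, so $\Delta$ preserves it. For admissible $F$, we may therefore define admissible functions $F_t=e^{t\Delta}F$. Since Haar measure is right invariant,
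\begin{equation}\label{eq:mean}
 \int_{U(k)}F_t\,du=\int_{U(k)}F\,du\qquad(t\ge0).
\end{equation}

At points where $F_t(g)\ne0$, define
\[
 v_B(t,g)=\frac{R_{X_B}F_t(g)}{F_t(g)},\qquad
 \Xi(t,g)=\sum_\nu v_{B_\nu}X_\nu,\qquad
 H(t,g)=\sum_\nu(\Ima v_{B_\nu})B_\nu.
\]
The matrix $H$ is the gradient of $\arg F_t$, in the sense that $\Ima v_B=\Rea\tr(H^*B)$. Let $\mathcal B$ be the set of matrices $yx^*$ with unit vectors $x\in\C^m$ and $y\in\C^{k-m}$. Then
\begin{equation}\label{eq:dual}
 \|H\|=\max_{B\in\mathcal B}\Ima v_B.
\end{equation}
The Hermitian part of $\Xi$ is $iX_H$, whose norm is $\|H\|$. Consequently,
\begin{equation}\label{eq:drift}
 \|e^{\sigma\Xi}\|\le e^{|\sigma|\,\|H\|}\qquad(\sigma\text{ real}).
\end{equation}

\begin{lemma}\label{lem:evolution}
At points where $F_t(g)\ne0$,
\begin{align}
 \partial_t\log|F_t|&\ge\Delta\log|F_t|-m\|H\|^2,\label{eq:modulus}\\
 \partial_tv_B&=\Delta v_B-2kv_B+2R_\Xi v_B.\label{eq:gradient}
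\end{align}
In the last term, the matrix $\Xi$ is evaluated at the point under consideration.
\end{lemma}

\begin{proof}
Let $h$ be a local branch of $\log F_t$. Then $v_B=R_{X_B}h$ and
\begin{equation}\label{eq:h}
 \partial_th=\Delta h+\sum_\nu(R_\nu h)^2.
\end{equation}
The real part of the sum is at least $-\sum_\nu(\Ima v_{B_\nu})^2=-\tr(H^*H)\ge-m\|H\|^2$. This proves~\eqref{eq:modulus}.

Next, write $X=X_B$ and apply $R_X$ to~\eqref{eq:h}. For $Y\in\mathfrak k$ we have $R_Yh=0$, and hence $R_Y^2R_Xh=R_{[Y,[Y,X]]}h$. By~\eqref{eq:ricci},
\[
 R_X\Delta h=R_X\mathcal Ch=\mathcal CR_Xh=\Delta v_B-2kv_B.
\]
Since $[X,X_\nu]\in\mathfrak k$, we also have $R_XR_\nu h=R_\nu v_B$. Therefore
\[
 R_X\sum_\nu(R_\nu h)^2=2\sum_\nu v_{B_\nu}R_\nu v_B=2R_\Xi v_B,
\]
where the last step uses that $v_B$ is holomorphic. This proves~\eqref{eq:gradient}.
\end{proof}

\subsection{A maximum principle}

For $r\ge0$, put
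\[
 \T(r)=\{g\in GL_k(\C):\|g\|\le e^r\text{ and }\|g^{-1}\|\le e^r\}.
\]
This set is compact, contains $U(k)$, and is invariant under right multiplication by $U(k)$. In particular, it contains the curves $\sigma\mapsto ge^{\sigma X_\nu}$ through each of its points. It follows that
\begin{equation}\label{eq:max}
 \Delta w(g)\le0\quad\text{whenever a smooth real function $w$ attains its maximum over $\T(r)$ at $g$,}
\end{equation}
even if $g$ is a boundary point.

\begin{proposition}\label{prop:principle}
Let $F$ be admissible and $r_0>0$. Suppose that $F(g)\ne0$ and $\|H(0,g)\|<kr_0$ for all $g\in\T(r_0)$. Then $\int_{U(k)}F\,du\ne0$.
\end{proposition}

\begin{proof}
By compactness, we can choose $0<\kappa<k$ such that $\|H(0,g)\|<\kappa r_0$ on $\T(r_0)$. Put
\[
 r(t)=r_0e^{-2\kappa t}\quad\text{and}\quad\mu(t)=\kappa r(t),
\]
so that $r'=-2\mu$ and $\mu'=-2\kappa\mu$. We claim that, for every $t\ge0$,
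\begin{equation}\label{eq:claim}
 F_t(g)\ne0\quad\text{and}\quad\|H(t,g)\|<\mu(t)\qquad\text{for all }g\in\T(r(t)).
\end{equation}
Suppose that the claim is false. By compactness and continuity, there is a least time $t_1$ at which it fails, and $t_1>0$. Write $\T_1=\T(r(t_1))$. For $t<t_1$, both conclusions in~\eqref{eq:claim} hold on $\T_1$.

We first show that $F_{t_1}$ has no zeros on $\T_1$. Fix $C>m\mu(0)^2$ and put $w=\log|F_t|+Ct$. By~\eqref{eq:modulus}, $\partial_tw>\Delta w$ on $[0,t_1)\times\T_1$. Let $t'<t_1$. If the minimum of $w$ over $[0,t']\times\T_1$ were attained at a positive time, then $\partial_tw\le0\le\Delta w$ at that point by~\eqref{eq:max}, which is impossible. Hence
\[
 |F_t|\ge e^{-Ct}\min_{\T_1}|F|\quad\text{on }\T_1\qquad(0\le t<t_1),
\]
and the same bound holds at $t=t_1$.

It follows that $\|H(t_1,\cdot)\|\le\mu(t_1)$ on $\T_1$, with equality at some point $g$. By~\eqref{eq:dual}, there is $B\in\mathcal B$ with $\Ima v_B(t_1,g)=\mu(t_1)$. The function $\Ima v_B(t_1,\cdot)$ attains its maximum over $\T_1$ at $g$, so~\eqref{eq:max} gives
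\begin{equation}\label{eq:laplace}
 \Ima\Delta v_B(t_1,g)\le0.
\end{equation}

Let $\Xi=\Xi(t_1,g)$, and put $g_\sigma=ge^{2\sigma\Xi}$ for $0\le\sigma\le t_1$. Since $r$ is convex,
\[
 r(t_1)+2\sigma\mu(t_1)\le r(t_1-\sigma).
\]
Together with~\eqref{eq:drift}, this shows that $g_\sigma\in\T(r(t_1-\sigma))$. Therefore
\[
 \Ima v_B(t_1-\sigma,g_\sigma)\le\mu(t_1-\sigma),
\]
with equality at $\sigma=0$. Taking right derivatives at $\sigma=0$ gives
\[
 \Ima\bigl(-\partial_tv_B+2R_\Xi v_B\bigr)(t_1,g)\le2\kappa\mu(t_1).
\]
By~\eqref{eq:gradient} and~\eqref{eq:laplace}, the left side equals
\[
 \Ima\bigl(-\Delta v_B+2kv_B\bigr)(t_1,g)\ge2k\mu(t_1).
\]
This contradicts $\kappa<k$ and proves~\eqref{eq:claim}.

Now restrict to $U(k)$, with the bi-invariant metric given by our inner product. The derivatives of $\arg F_t$ along $\mathfrak k$ vanish, so its gradient has length at most $\sqrt m\,\mu(t)$. The group $U(k)$ is connected and has finite diameter, and $\mu(t)\to0$. Hence $\Rea\bigl(F_t(u)/F_t(I)\bigr)>0$ for all $u\in U(k)$ when $t$ is large. For such $t$ we have $\int F_t\,du\ne0$, and~\eqref{eq:mean} completes the proof.
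\end{proof}

\subsection{Estimates at the initial time}

The angle between two nonzero vectors of $\C^k$ is measured with the real inner product $\Rea\langle\cdot,\cdot\rangle$. The first half of the next proof is Wielandt's inequality.

\begin{lemma}\label{lem:angle}
Let $0<\theta\le\theta'<\pi/2$. Suppose that $\|W-I\|\le\sin\theta$ and
\[
 \|g\|\,\|g^{-1}\|\tan(\theta/2)\le\tan(\theta'/2).
\]
Put $A=g^{-1}Wg$. Then $A_{11}$ is invertible, and
\[
 \|A_{21}A_{11}^{-1}\|\le\tan\theta'\quad\text{and}\quad\|A_{11}^{-1}A_{12}\|\le\tan\theta'.
\]
\end{lemma}

\begin{proof}
Let $x\ne0$ and $y=gx$. Since $|Wy-y|\le|y|\sin\theta$, the angle between $y$ and $Wy$ is at most $\theta$. Write the unit vectors in their directions as $a+b$ and $a-b$. Then $|b|\le|a|\tan(\theta/2)$.

The vectors $a'=g^{-1}a$ and $b'=g^{-1}b$ satisfy $|b'|\le|a'|\tan(\theta'/2)$. Moreover, $x$ and $Ax$ are positive multiples of $a'+b'$ and $a'-b'$. Thus
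\[
 \frac{\Rea\langle Ax,x\rangle}{|Ax|\,|x|}
 =\frac{|a'|^2-|b'|^2}{|a'+b'|\,|a'-b'|}
 \ge\frac{|a'|^2-|b'|^2}{|a'|^2+|b'|^2}\ge\cos\theta'.
\]
For $x\in\C^m\oplus0$, this gives $|A_{11}x|\ge|Ax|\cos\theta'>0$, and hence $|A_{21}x|\le|A_{11}x|\tan\theta'$. This proves the invertibility and the first bound. The second bound is the first one applied to $A^*=g^*W^*(g^*)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonzero}}

\begin{proof}
Put $\varepsilon=4N/k$. Define $\alpha>0$ by $\cosh\alpha=1+\varepsilon$, and put $\beta=\varepsilon/\sinh\alpha$. Then $\beta^2=\varepsilon/(2+\varepsilon)$, so $\beta<1$ and $(1+\varepsilon)\beta^2\le\varepsilon$. It follows that
\begin{align*}
 \cosh(\alpha+\beta)
 &=(1+\varepsilon)\cosh\beta+\varepsilon\,\frac{\sinh\beta}{\beta}\\
 &\le(1+\varepsilon)\bigl(1+\beta^2(\cosh1-1)\bigr)+\varepsilon\sinh1
 \le1+e\varepsilon.
\end{align*}
By the hypothesis, there is therefore $\theta\in(0,\pi/2)$ such that
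\[
 \|W_i-I\|\le\sin\theta<\frac1{\cosh(\alpha+\beta)}\qquad(1\le i\le N).
\]
Since $1/\sin\theta=\cosh\bigl(\log\cot(\theta/2)\bigr)$, we have $\tan(\theta/2)<e^{-\alpha-\beta}$. Define $\theta'\in(0,\pi/2)$ by $\tan(\theta'/2)=e^\beta\tan(\theta/2)$. Then $\tan(\theta'/2)<e^{-\alpha}$, which means that $\tan\theta'<1/\sinh\alpha$.

The function
\[
 F(g)=\prod_{i=1}^N\det\,(g^{-1}W_ig)_{11}
\]
is admissible. Put $r_0=\beta/2$, and let $g\in\T(r_0)$. Then $\|g\|\,\|g^{-1}\|\le e^\beta$, so Lemma~\ref{lem:angle} applies to each matrix $A=g^{-1}W_ig$. In particular, $F(g)\ne0$.

We have $R_{X_B}A=[A,X_B]$, whose upper left block is $A_{12}B+B^*A_{21}$. Hence
\[
 R_{X_B}\log\det A_{11}=\tr\bigl(A_{11}^{-1}A_{12}B\bigr)+\tr\bigl(B^*A_{21}A_{11}^{-1}\bigr).
\]
For $B\in\mathcal B$, this has modulus at most $2\tan\theta'$. Summing over $i$ and using~\eqref{eq:dual}, we obtain
\[
 \|H(0,g)\|\le2N\tan\theta'<\frac{2N}{\sinh\alpha}=\frac{k\beta}2=kr_0.
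\]
Proposition~\ref{prop:principle} now gives $\int_{U(k)}F\,du\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:beta}}\label{sec:beta}

Let $\zeta_1,\ldots,\zeta_N$ be the zeros of $f$, and put
\[
 \Lambda=\max_i\bigl(|\zeta_i|+|\zeta_i-1|\bigr)\ge1.
\]
Replacing $T$ by $1-T$ interchanges $m$ and $s$ and leaves $\Lambda$ unchanged. We may therefore assume that $m\le k/2$. We prove two estimates, one for moderate and one for large values of $n/k$.

\subsection{The product of the zeros}

\begin{lemma}\label{lem:product}
We have $\Lambda\ge1+(n-k)/(6n)$.
\end{lemma}

\begin{proof}
The mean of the $\zeta_i$ is $\E[T]=m/k$, and their product is $\E[T^N]$. Since $|\zeta_i-1|\ge1-\Rea\zeta_i$, the arithmetic--geometric mean inequality gives
\[
 \Lambda\ge\E[T^N]^{1/N}+1-\frac mk,\qquad\text{where}\quad
 \E[T^N]=\prod_{j=0}^{N-1}\frac{m+j}{k+j}.
\]
For $0\le j\le N-1$ we have $k+j\le n$, and hence
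\[
 \frac{m+j}{k+j}=\frac mk+\frac{j(k-m)}{k(k+j)}
 \ge\Bigl(\frac mk-\frac1{2n}\Bigr)+\frac{j+1}{2n}.
\]
The geometric mean is superadditive on nonnegative vectors. Thus
\[
 \Lambda\ge1+\frac{(N!)^{1/N}-1}{2n}.
\]
It remains to note that $N!\ge((N+2)/3)^N$. This is true for $N=2$, and the induction step follows from
\[
 \Bigl(\frac{N+3}{N+2}\Bigr)^N\le e\Bigl(\frac{N+2}{N+3}\Bigr)^2\le\frac{3(N+1)}{N+3}\qquad(N\ge2).\qedhere
\]
\end{proof}

\subsection{A zero of large modulus}

\begin{lemma}\label{lem:large}
We have $\Lambda\ge N/(71k)$.
\end{lemma}

\begin{proof}
Put $r=1/\Lambda\le1$ and
\[
 \psi(x)=\E[(1-xT)^N]=\prod_{i=1}^N(1-x\zeta_i).
\]
On $|x|<r$, the function $\psi$ has no zeros and satisfies $|\psi|\le e^{Nr}$. Write $\log\psi(x)=\sum_{j\ge1}a_jx^j$. Carath\'eodory's inequality gives $|a_j|r^j\le2Nr$. At $x=r/10$, both $\psi(x)$ and $\psi(-x)$ are positive, and
\begin{equation}\label{eq:even}
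 \log\bigl(\psi(x)\psi(-x)\bigr)=2\sum_{j\ge1}a_{2j}x^{2j}\le\frac{4Nr}{99}.
\end{equation}

The variable $T$ is distributed as the $m$-th smallest of $k-1$ independent uniform variables on $[0,1]$. Hence $T\le1/8$ with probability at least $8^{-m}$, and $T\ge7/8$ with probability at least $8^{-s}$. For $0\le x\le1/10$, it follows that
\[
 \psi(x)\psi(-x)\ge8^{-k}\bigl((1-x/8)(1+7x/8)\bigr)^N\ge8^{-k}e^{0.7Nx}.
\]
For the last inequality, it suffices by concavity of the logarithm to check $x=1/10$, where $(79/80)(87/80)>1.073>e^{0.07}$. Comparing with~\eqref{eq:even}, we get
\[
 \Bigl(\frac7{100}-\frac4{99}\Bigr)Nr\le k\log8,
\]
and therefore $Nr\le71k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:beta}}

\begin{proof}
Put $y=(n-k)/k$. If $y\le99$, then Lemma~\ref{lem:product} gives
\[
 \Lambda-1\ge\frac{y}{6(1+y)}\ge\frac y{600}.
\]
If $y>99$, then Lemma~\ref{lem:large} gives $\Lambda-1\ge y/71-y/99\ge y/600$.
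\end{proof}

We finish with the two sharpness statements made in the introduction. In both, $k$ is even and $s=m=k/2$.

\begin{remark}\label{rem:two}
Put $X=2T-1$ and $\nu=(k-1)/2$, and let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$. For fixed $k$ and $N\to\infty$, the polynomials $\E[(1+i\omega X/N)^N]$ converge locally uniformly in $\omega$ to $\E[e^{i\omega X}]$, which is a constant multiple of $\omega^{-\nu}J_\nu(\omega)$. By Hurwitz's theorem, they have zeros $\omega_N\to j_\nu$. The points $\zeta=(1+iN/\omega_N)/2$ are then zeros of $f$. Since $|\zeta|+|\zeta-1|\ge|2\zeta-1|$, inequality~\eqref{eq:lower} gives
\[
 \liminf_{n\to\infty}\frac{\varphi_{k/2}(n,k)}{n}\ge\frac1{j_\nu}.
\]
As $j_\nu\sim k/2$ for $k\to\infty$, no constant smaller than $2$ can replace $4e$ in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}\label{rem:segment}
The first three coefficients of $f$ give
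\[
 \frac1N\sum_{i=1}^N\Bigl(\zeta_i-\frac12\Bigr)^2=-(N-1)\operatorname{Var}T=-\frac{n-k}{4(k+1)}.
\]
Hence some zero $\zeta$ of $f$ satisfies $|\Ima\zeta|\ge\frac12\sqrt{(n-k)/(k+1)}$. The corresponding polynomial~\eqref{eq:example} has $k$ zeros in $K=[0,1]$, but at most $k-s-1$ zeros of $p^{(s)}$ are closer to $K$ than this distance. Thus Theorem~\ref{thm:convex} has the correct order.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bakic} R.~Baki\'c, \emph{On the problem of Kakeya}, C. R. Acad. Bulgare Sci. \textbf{78} (2025), no.~5; arXiv:2405.16313.

\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Barvinok} A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{Baryshnikov} Yu.~Baryshnikov, \emph{GUEs and queues}, Probab. Theory Related Fields \textbf{119} (2001), 256--274.

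\bibitem{Biernacki} M.~Biernacki, \emph{Sur les z\'eros des polyn\^omes et sur les fonctions enti\`eres dont le d\'eveloppement taylorien pr\'esente des lacunes}, Bull. Sci. Math. (2) \textbf{69} (1945), 197--203.

\bibitem{CN} D.~Coppersmith and C.~A.~Neff, \emph{Roots of a polynomial and its derivatives}, Proc. Fifth ACM--SIAM Symposium on Discrete Algorithms, 1994, 271--279.

\bibitem{ILRT} M.~Ismoilov, Z.~Li, K.~Rakhimov, and C.~Tan, \emph{Higher-derivative conjectures of Sendov}, arXiv:2611.23039, 2026.

\bibitem{Kakeya} S.~Kakeya, \emph{On zeros of a polynomial and its derivatives}, T\^ohoku Math. J. \textbf{11} (1917), 5--16.

\bibitem{Marden1939} M.~Marden, \emph{Kakeya's problem on the zeros of the derivative of a polynomial}, Trans. Amer. Math. Soc. \textbf{45} (1939), 355--368.

\bibitem{Marden1966} M.~Marden, \emph{Geometry of Polynomials}, 2nd ed., Amer. Math. Soc., 1966.

\bibitem{Novak} J.~Novak, \emph{On the complex asymptotics of the HCIZ and BGW integrals}, arXiv:2006.04304, 2020.

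\bibitem{Olshanski} G.~Olshanski, \emph{Projections of orbital measures, Gelfand--Tsetlin polytopes, and splines}, J. Lie Theory \textbf{23} (2013), 1011--1022.

\bibitem{Pawlowski} P.~Pawlowski, \emph{The location of the zeros of the higher order derivatives of a polynomial}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1493--1497.

\bibitem{Richards} T.~Richards, \emph{On approximate Gauss--Lucas theorems}, arXiv:1706.05410, 2017.

\bibitem{RS} T.~J.~Richards and S.~Steinerberger, \emph{Leaky roots and stable Gauss--Lucas theorems}, arXiv:1810.03050, 2018.

\bibitem{Tao} T.~Tao, \emph{A digestion of the proof of Sendov's conjecture}, What's New, August 12, 2026.

\bibitem{Totik} V.~Totik, \emph{A quantitative Gauss--Lucas theorem}, Ark. Mat. \textbf{60} (2022), 195--212.

\end{thebibliography}
\end{document}
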